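\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\ct}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\begin{center}{\Large\bf
Feynman diagrams are not a weight system:\\[5pt]
complete four-loop test of a four-term relation}\\[8mm]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}\quad
Broadhurst and Kreimer verified, in one four-loop case of Yukawa-$\phi^4$
theory, a four-term relation that had been claimed for subdivergence-free
counterterms. We show that their provisos admit exactly four cases in this
theory below five loops, and we evaluate all of them. One is theirs and one
holds by symmetry. The other two are counterexamples, with
$\ct{G_1-G_2+G_3-G_4}$ equal to $5\zeta_3-5\zeta_5$ and $6\zeta_3-10\zeta_5$.
No other choice of constant coefficients rescues the relation. It fails for
the $\phi^4$ coupling at every loop order $L\ge4$ and for the Yukawa coupling
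at every $L\ge5$, and both thresholds are sharp. It also fails in
six-dimensional $\phi^3$ theory. The original four-loop success, and two
relations observed at five loops, are shown to belong to families of
identities that hold at all orders.

\subsection*{1. Introduction}

In~\cite{4TR} Kreimer argued that counterterms of subdivergence-free diagrams
obey the four-term relation of the theory of chord diagrams~\cite{BN}, subject
to five provisos. Broadhurst and Kreimer~\cite{BK} confirmed this in what they
took to be the only non-trivial case below five loops. They also found two
five-loop relations for a non-renormalizable interaction, and proposed
six-dimensional $\phi^3$ theory as a further testing ground.

Brown, Schnetz and Yeats~\cite{BSY} later found that a four-term identity holds
for certain denominator polynomials and fails for $c_2$ invariants in $\phi^4$
theory. Neither finding decides the claim about counterterms. Meanwhile,
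subdivergence-free integrals have been computed at up to eight loops in
Yukawa-$\phi^4$ theory~\cite{SPIN} and completely through six loops in $\phi^3$
theory~\cite{BS}, and the four-loop renormalization of general scalar-fermion
theories is known~\cite{ST}. The individual four- and five-loop counterterms of
Sections~4 and~5 lie within the scope of~\cite{SPIN,ST}, and we claim no
priority for them. We derive them by hand, without using those tables. We know
of no earlier counterexample that respects the provisos.

In Section~2 we list all the cases with fewer than five loops. Section~3
prepares the integrals, and Section~4 shows that two of the cases fail.
Section~5 extends the failure to all higher orders, and Section~6 to six
dimensions. Section~7 proves all-order versions of the relations found
in~\cite{BK}. Conclusions are drawn in Section~8.

\subsection*{2. Four terms, four loops, and four cases}

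A four-term relation is specified by a diagram with a hamiltonian circuit, a
chord of that circuit, and an origin on the circuit that carries one loose
line. We call this the {\em stem}. Following the circuit from the origin, we
attach the loose line just before the first end of the chord, just after it,
just before the second end, or just after it. This gives the diagrams
$G_1,\ldots,G_4$, whose new vertex we call the {\em blob}. The provisos listed
in~\cite{BK} require that
\begin{enumerate}
\item[(i)] none of the four diagrams has a subdivergence;
\item[(ii)] they agree except for the position of the blob;
\item[(iii)] no vertex has vector or tensor structure;
\item[(iv)] no propagator has spin greater than $\frac12$;
\item[(v)] they correct a dimensionless coupling of a renormalizable theory.
\end{enumerate}
The claim under test is that these imply
\begin{equation}
\ct{G_1-G_2+G_3-G_4}=0\label{4tr}
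\end{equation}
where $\ct{G}$ is the coefficient of the overall logarithmic divergence. We
normalize it as in~\cite{BK}, with propagators $1/p^2$ and $1/\slashed p$, unit
vertices, measure $d^4p/\pi^2$, and $\tr\equiv\frac14{\rm Tr}$ on the fermion
line. Masses and external momenta are set to zero.

Consider the four-dimensional theory with interactions $\bar\psi\phi\psi$ and
$\phi^4$. Provisos (iii)--(v) hold for corrections to {\em either\/} coupling.
By (ii), the blob and both ends of the chord are Yukawa vertices, and the chord
and loose line are scalar.

To express (i), we complete a diagram~\cite{SPIN,CEN} by joining its external
legs at a new vertex, $\infty$. Give weight 1 to a scalar line and $\frac32$ to
a fermion line. The degree of divergence of a subdiagram is 4 minus the weight
of its legs. Hence a diagram is one-particle irreducible and subdivergence-free
precisely when, in its completion,
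\begin{equation}
\mbox{every cut with at least two vertices on each side has weight }>4.
\label{cut}
\end{equation}
If the completion has $v$ Yukawa vertices and $q$ quartic vertices, then $v$ is
even. The diagram has $L=v/2+q-1$ loops if it corrects the Yukawa coupling, and
$L=v/2+q-2$ loops, with $q\ge1$, if it corrects the $\phi^4$ coupling.

We write a fermion loop as a cyclic word, with a letter for each vertex. A pair
of equal small letters denotes a scalar line between two vertices of the loop,
with $c$ reserved for the chord of the stem. The letters $O$ and $Q$ denote
scalar lines to vertices of those names, and $X$ denotes an external scalar
leg.

Now let $L\le4$, so that $v\le10$. By~(\ref{cut}), each fermion loop has at
least five vertices, wherever the blob may be. The chord cannot join two
fermion loops, since that would need $v\ge11$. It therefore divides one loop
into two arcs. Each arc contains at least two vertices of the stem, since
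otherwise it would form, with the chord, a subdiagram of weight at most 4.
There is then no room for a second fermion loop, and $v=8$ or $v=10$.

Suppose first that the origin is a Yukawa vertex, $o$. Applying the same
reasoning to the loose line, we need two vertices between $o$ and each end of
the chord. Thus $v=10$ and the stem has the form
$$c\;1\;2\;c\;3\;4\;o\;5\;6.$$
Each numbered vertex is joined to $c$ or $o$ by a line of the hamiltonian
circuit, so none of them is $\infty$. Hence $\infty$ is quartic and $q=1$. Four
of the numbered vertices are letters $X$, and two are joined by a line $bb$.
Condition~(\ref{cut}) excludes the pairs $12$, $34$, $56$, which give
self-energies, the pairs $23$, $45$, $61$, which give one-loop vertex
subdivergences, and the pairs $13$, $26$, $35$, $46$, which give a two-loop
vertex subdivergence in at least one term. There remain $36$, $14$, $24$ and
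the mirror images, $25$ and $15$, of the last two.

Suppose next that the origin is a quartic vertex, $O$. Then $v=8$, and the arcs
of the stem contain two and three letters. No two letters $O$ of the stem are
adjacent. If they were, one of the four terms would contain $OOO$, which forms
a subdiagram of weight 4 with the vertex $O$.

For the $\phi^4$ coupling we would need $q=2$, a single line from $O$ to
$\infty$, and the five letters $O,O,X,X,X$. The circuit uses both fermion lines
at each $c$ and $X$, and the scalar line at each letter $O$. The fermion line
that it omits at one letter $O$ must therefore end at the other, which is
forbidden. For the Yukawa coupling we have $q=1$ and the letters $O,O,O,b,b$.
Keeping the letters $O$ apart forces the word $cObcObO$, up to reversal. As
$\infty$ is not adjacent to the chord, it is the second $b$.

Up to reversal and relabelling of external legs, we are left with four stems:
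\begin{equation}
\begin{array}{ll}
A:\ c\,O\,b\,c\,O\,b\,O,\qquad& B:\ c\,X\,X\,c\,b\,X\,o\,X\,b,\\[3pt]
C:\ c\,b\,X\,c\,X\,b\,o\,X\,X,\qquad& D:\ c\,X\,b\,c\,X\,b\,o\,X\,X.
\end{array}\label{stems}
\end{equation}
Case $A$ is that of~\cite{BK}. The other three are four-loop corrections to the
$\phi^4$ coupling. They are chord diagrams in the strict sense, with only
trivalent vertices and with the fermion loop as hamiltonian circuit. Writing
the blob as a second $o$, we have
\begin{equation}
\begin{array}{ll}
C_1=ocbXcXboXX,\qquad&D_1=ocXbcXboXX,\\
C_2=cobXcXboXX,&D_2=coXbcXboXX,\\
C_3=cbXocXboXX,&D_3=cXbocXboXX,\\
C_4=cbXcoXboXX,&D_4=cXbcoXboXX.
\end{array}\label{words}
\end{equation}
Reversal gives $B_1=B_4$ and $B_2=B_3$. Reversal combined with
$c\leftrightarrow o$ gives $B_1=C_1$ and $B_2=C_2$. In each of the
words~(\ref{words}), at least two scalar lines leave every interval of two or
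more letters, so~(\ref{cut}) holds. Thus exactly four cases satisfy the
provisos below five loops.

\subsection*{3. Triangles and wheels}

We work in position space, with $x_{ij}\equiv x_i-x_j$ and
$$(ij)\equiv\frac1{x_{ij}^2},\qquad[ij]\equiv\frac{\slashed x_{ij}}{x_{ij}^2},
\qquad S(x_{ij})\equiv[ij](ij).$$
For a diagram with $F$ fermion propagators, Fourier transformation gives
\begin{equation}
\ct{G}=(-1)^{F/2}\int\prod_k\frac{d^4x_k}{\pi^2}\;
\tr\prod_{\rm fermion}S(x_{ij})\prod_{\rm scalar}(ij).\label{pos}
\end{equation}
Here any one vertex is held at zero, any other is held at a unit vector, and
the rest are integrated. By power counting~\cite{W}, condition~(\ref{cut})
makes the integral absolutely convergent, so the order of integration is free.

Under the inversion $x\to x/x^2$ we have $d^4x\to d^4x/x^8$,
$(ij)\to x_i^2x_j^2(ij)$ and
$S(x_{ij})\to-x_i^2x_j^2\,\slashed x_iS(x_{ij})\slashed x_j$. Hold at zero a
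vertex that has only scalar lines, and invert. Since every other vertex has
weight 4, the lines that ran to zero become external legs, and the external
legs become lines to zero. An open fermion line is thereby closed, with a minus
sign that is compensated by $F\to F+2$. So the counterterm is unchanged when
the chosen vertex takes over the role of $\infty$. This is the completion
symmetry of~\cite{SPIN,CEN,BKP}. The valence of the chosen vertex plays no part
in the argument.

Integrating out vertices that lie between $i$ and $j$ on a fermion line gives
\begin{equation}
\begin{array}{lll}
X\to-(ij),&\qquad&\mbox{a vertex with a scalar line to }k\to[ik][kj](ij),\\[3pt]
XX\to-[ij],&&\mbox{two such vertices}\to-[ij](ik)(jk).
\end{array}\label{rules}
\end{equation}
The left column follows from $S=-\frac12\slashed\partial\,x^{-2}$ and
$\Box x^{-2}=-4\pi^2\delta(x)$. The right column is its image under inversion
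about $x_k$, and its first entry is the star-triangle relation~\cite{DPP}.
Multiplying the rule for $XX$ by $(ij)$ gives $-S(x_{ij})$. Taking account of
the sign in~(\ref{pos}), we see that the replacement
\begin{equation}
nXXn\to XX\label{nest}
\end{equation}
preserves a counterterm. We also need the algebraic identities
\begin{equation}
[ij][ji]=-(ij),\qquad[ij][jk][ki]=(jk)\big([ik]-[ij]\big).\label{alg}
\end{equation}

Suppose that the other vertices of a fermion loop divide it into arcs with one
$X$ on each. By~(\ref{rules}), the counterterm is that of the scalar diagram
with a line for each arc. Moving an $X$ from arc $e$ to arc $f$ multiplies the
scalar integrand by
\begin{equation}
-x_e\cdot x_f/x_e^2\label{move}
\end{equation}
where $x_e$ and $x_f$ are the displacements along the two arcs.

All our four-dimensional integrals reduce to wheels. Let $\{h\}_N$ be the
integral of the scalar wheel with hub at zero and rim $x_1,\ldots,x_N$, with a
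factor $h$ inserted. It is known~\cite{LLP} that
$$w_N\equiv\{1\}_N=\binom{2N-2}{N-1}\zeta_{2N-3},\qquad
w_3=6\zeta_3,\quad w_4=20\zeta_5.$$
Put $v_j\equiv\{x_{12}\cdot x_j/x_{12}^2\}_N$. The reflection that exchanges
vertices 1 and 2 gives
\begin{equation}
v_1=-v_2=\tfrac12w_N,\qquad v_N=-v_3\equiv a_N,\qquad a_3=0.\label{vj}
\end{equation}
For $N=4$, the vanishing integral of the total derivative
$x_3\cdot\partial/\partial x_1$ gives
\begin{equation}
\{x_1\cdot x_3/x_1^2\}_4=-2v_3=2a_4.\label{opp}
\end{equation}
These integrals converge absolutely: the inserted factors raise the degree of
any singularity by at most 1, while proper subdiagrams of a wheel have degree
of divergence at most $-2$.

To find $a_N$ for $N\ge4$, and one further integral, we diagonalize the rim, in
the manner of~\cite{GPX,ISA}. Let $r=|x|$, let $Y_n$ be a spherical harmonic of
degree $n-1$, and put
$$E\equiv n^2-s^2,\qquad E'\equiv n^2-(s+2)^2=E-4(s+1),\qquad
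-1<{\rm Re}\,s<0.$$
Convolution of $r^{s-3}Y_n$ with the kernels $1/x^2$, $x_\mu/x^4$ and
$x_\mu/x^2$ converges and gives, respectively,
$$\frac4E\,r^{s-1}Y_n,\qquad-\frac2E\,\partial_\mu(r^{s-1}Y_n),\qquad
-\frac8{EE'}\,\partial_\mu(r^{s+1}Y_n).$$
The first follows by applying $\Box$, and the second by differentiating the
first. The third is a gradient whose divergence is twice the first. So a spoke
and a plain rim line multiply $r^{s-1}Y_n$ by $4/E$. If $h$ supplies a further
factor $H$, then
$$\{h\}_N=M_N[H]\equiv\frac12\sum_{n\ge1}n^2\int\frac{ds}{2\pi i}
\left(\frac4E\right)^NH.$$
This is Plancherel's formula on $\mathbb R\times S^3$. It applies because, in
each case below, the rim splits into two chains of at least two lines, whose
kernels are square integrable.

Write $\slashed x\slashed\partial=x\cdot\partial+\Gamma$. The angular operator
$\Gamma$ preserves $n$ and $s$, with $\tr\Gamma=0$ and $\tr\Gamma^2=n^2-1$.
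Using $\slashed\partial r^{-2}\slashed\partial
=r^{-2}\Box-2r^{-4}\slashed x\slashed\partial$, we find the factors
\begin{equation}
\frac{\slashed x_{ij}\slashed x_{jk}}{x_{ij}^2}:\ \
-1-\frac{2(s+1+\Gamma)}{E'},\qquad\qquad
\frac{\slashed x_{ji}\slashed x_i}{x_{ij}^2}:\ \ \frac{s-1-\Gamma}2
\label{fac}
\end{equation}
for consecutive rim vertices $i,j,k$. The trace of the first is
$-\frac12(1+E/E')$, and its integral is $v_2-v_3=a_N-\frac12w_N$. Hence
$M_N[E/E']=-2a_N$. The trace of the product of the two factors is
$\frac12(1-s)+E/E'$. Since $M_N[s]=0$, we obtain
\begin{equation}
\left\{\frac{\tr\slashed x_{21}\slashed x_1\slashed x_{34}\slashed x_{41}}
{x_{12}^2x_{34}^2}\right\}_4=\tfrac12w_4-2a_4.\label{T}
\end{equation}

To evaluate $M_N[E/E']$, put $m=N-1$ and split
$2n/E'=1/(n+2+s)+1/(n-2-s)$. After $s\to-s$ in the second term, we need, for
$k=n\pm1$, the residue at $s=n$:
$$\int\frac{ds}{2\pi i}\frac{(4/E)^m}{2k-n+s}
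=\sum_{j=0}^{m-1}\binom{m-1+j}{j}n^{-m-j}k^{j-m}.$$
The term with $n=1$, $k=0$ is exceptional. Its denominator is $s-1$, so it
equals minus the value at $n=k=1$. With $\alpha=1/n$ and $\beta=1/(n+1)$, the
result is
\begin{equation}
a_N=\frac12\sum_{j=0}^{m-1}\binom{m-1+j}{j}\Big(1-\sum_{n\ge1}
\big(\alpha^{m-1+j}\beta^{m-j}+\beta^{m-1+j}\alpha^{m-j}\big)\Big).\label{aN}
\end{equation}
Partial fractions, generated by $\alpha\beta=\alpha-\beta$, reduce this to zeta
values. In particular,
$$2a_4=10-\sum_{n\ge1}\big(6(\alpha^4-\beta^4)-2(\alpha^3+\beta^3)
+2(\alpha^2-\beta^2)\big)=4\zeta_3.$$
Thus $a_4=2\zeta_3$, and likewise $a_5=10\zeta_5$ and $a_6=35\zeta_7+4\zeta_5$.

\subsection*{4. Two failures at four loops}

In case $A$ we invert about $O$. The scalar diagram is then a tetrahedron, and
$A_3$ has one $X$ on each of its four arcs, giving $w_3=6\zeta_3$. By the
reflection that exchanges the ends of $e$, the factor~(\ref{move}) gives
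$3\zeta_3$ when $e$ and $f$ are adjacent, as in $A_2$ and $A_4$, and zero when
they are opposite, as in $A_1$. This recovers the result of~\cite{BK}. After
use of~(\ref{nest}), the same argument gives $\ct{C_1}=3\zeta_3$ and
$\ct{D_1}=0$.

In the other six words of~(\ref{words}) we number the letters from 1 to 10 and
integrate out $2,4,6,9,10$, using~(\ref{rules}). With $d\mu$ denoting the
measure on the remaining five points, multiplied by $(13)(35)(57)(78)$, we
obtain
\begin{align}
\ct{C_2}&=-\int d\mu\,(15)(18)(37)\tr[83][78]\label{C2}\\
\ct{C_3}&=-\int d\mu\,(15)\tr[17][73][38][85][78][81]\label{C3}\\
\ct{C_4}&=-\int d\mu\,(58)\tr[17][73][31][15][78][81]\label{C4}\\
\ct{D_2}&=\int d\mu\,(15)(18)\tr[83][37][75][78]\label{D2}\\
\ct{D_3}&=\int d\mu\,(15)(37)\tr[38][85][78][81]\label{D3}\\
\ct{D_4}&=\int d\mu\,(37)(58)\tr[31][15][78][81].\label{D4}
\end{align}

Two of these are already wheels. In~(\ref{C2}) the hub is 3 and the rim is
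$8,7,5,1$, so $\ct{C_2}=v_1=10\zeta_5$. In~(\ref{D4}) the hub is 5 and the rim
is $1,3,7,8$, so~(\ref{T}) gives $\ct{D_4}=10\zeta_5-4\zeta_3$.

In~(\ref{D2}) we use $[78][83][37]=(38)([73]-[78])$. The first term is a wheel
with hub 3 and value $v_1$. In the second, $x_7$ occurs only in
$S(x_{87})S(x_{75})$, whose integral is $-(58)$. This leaves a tetrahedron, and
$\ct{D_2}=10\zeta_5-6\zeta_3$.

In~(\ref{D3}) we average over $3\leftrightarrow5$, which replaces $[38][85]$ by
$$\tfrac12\big(x_{35}^2(38)(58)-(38)-(58)\big).$$
The first term in the bracket yields a wheel with hub 8, equal to $-2a_4$
by~(\ref{opp}). The terms $(38)$ and $(58)$ yield wheels with hubs 3 and 5,
each equal to $v_2-v_3$. Hence
$\ct{D_3}=\frac12w_4-2a_4=10\zeta_5-4\zeta_3$.

In~(\ref{C4}) we use $[17][73][31]=(37)([13]-[17])$, whose first term
reproduces~(\ref{D4}). In the second we use $[78][81][17]=(18)([71]-[78])$, and
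find
$$\ct{C_4-D_4}=\int d\mu\,(18)(37)(58)\tr\big([71]-[78]\big)[15].$$
The term with $[71]$ contains every line except $(38)$, with numerator
$x_{71}\cdot x_{15}=\frac12(x_{57}^2-x_{17}^2-x_{15}^2)$. Each of the three
cancellations leaves a plain wheel, so it gives $-\frac12w_4$. The term with
$-[78]$ is a wheel with hub 5 and rim $7,8,1,3$, giving $-v_3=a_4$. Hence
$\ct{C_4}=-a_4=-2\zeta_3$.

There remains~(\ref{C3}), which contains all ten lines between five points.
Hold $x_8=0$ and $x_7=e$, with $e^2=1$, and put $u_i=x_i^2$ and
$t_i=(x_i-e)^2$. The numerator of the trace is
$$\tr(u_1-\slashed x_1\slashed e)(\slashed e\slashed x_3-u_3)
\slashed x_5\slashed e.$$
The denominator is symmetric in $1,3,5$. Averaging over these permutations
removes the terms $u_1\,x_3\cdot x_5-u_3\,x_1\cdot x_5$ and replaces
$\tr\slashed x_1\slashed x_3\slashed x_5\slashed e$ by
$(x_1\cdot x_3)(x_5\cdot e)$. What is left is
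$$(x_5\cdot e)\big(2u_3\,x_1\cdot e-u_1u_3-x_1\cdot x_3\big)
=\tfrac12(1+u_5-t_5)\big(\tfrac12x_{13}^2-u_3t_1+\tfrac12(u_3-u_1)\big).$$
The term $u_3-u_1$ is odd under $1\leftrightarrow3$ and drops out. The term
$u_5-t_5$ then drops out under the combined exchange $1\leftrightarrow3$,
$7\leftrightarrow8$. The numerator has become
$\frac14x_{13}^2x_{78}^2-\frac12x_{38}^2x_{17}^2$. Each monomial cancels two
disjoint lines and leaves a plain wheel, so $\ct{C_3}=\frac14w_4=5\zeta_5$.

The complete four-loop test is therefore
\begin{equation}
\begin{array}{c|cccc|c}
&\ct{G_1}&\ct{G_2}&\ct{G_3}&\ct{G_4}&\mbox{alternating sum}\\\hline
A&0&3\zeta_3&6\zeta_3&3\zeta_3&0\\
B&3\zeta_3&10\zeta_5&10\zeta_5&3\zeta_3&0\\
C&3\zeta_3&10\zeta_5&5\zeta_5&-2\zeta_3&5\zeta_3-5\zeta_5\\
D&0&10\zeta_5-6\zeta_3&10\zeta_5-4\zeta_3&10\zeta_5-4\zeta_3&6\zeta_3-10\zeta_5
\end{array}\label{table}
\end{equation}
Since $1<\zeta_5<\zeta_3<\frac32$, {\em the four-term relation is false in
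cases $C$ and $D$}. Moreover, the $4\times4$ array of counterterms has a
determinant of modulus $180\zeta_3^3(3\zeta_5-2\zeta_3)\ne0$. So no non-trivial
relation $\sum_k\lambda_k\ct{G_k}=0$, with constant coefficients, holds in all
four cases.

\subsection*{5. Failure at every higher order}

A footnote in~\cite{4TR} warns that zero-momentum couplings on a fermion line
may generate tensors of rank two. The scalar couplings in~(\ref{words}) do not,
since they turn $1/\slashed p$ into $1/p^2$ or $\slashed p/p^4$. Our next
example has no external boson on the fermion line at all.

Take two quartic vertices, $O$ and $Q$, joined by a line, with $O$ as origin
and with the completed stem
\begin{equation}
c\,Q\,O\,c\,Q\,Q\,O.\label{five}
\end{equation}
Choose the last letter $Q$ as $\infty$. The four terms are five-loop
corrections to the Yukawa coupling, with the external boson attached to the
vertex $Q$. The hamiltonian circuit runs along the whole open fermion line,
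$OcQOcQ$, and returns through the vertices $Q$ and $O$.

A cut violating~(\ref{cut}) would have to cross two fermion lines and at most
one scalar line. If it separated the vertices $O$ and $Q$, the capital letters
would have the cyclic order $OOOQQQ$, which occurs in none of the four terms.
If it did not, one side would be an interval $cc$, $cOc$ or $cQc$, and these do
not occur either. So all the provisos hold.

Now invert about $Q$ and label the vertex $O$ by 0. The four words become
$$cXOcXXOO,\quad cOXOcXXO,\quad cXOOcXXO,\quad cXOcOXXO.$$
Number their letters from 1 to 8, and integrate out the sets $\{2,5,7,8\}$,
$\{1,3,6,7\}$, $\{1,3,4,6,7\}$ and $\{2,4,6,7\}$, respectively. Then
(\ref{rules}) and~(\ref{alg}) give
\begin{align*}
\ct{G_1}&=-\int(01)(03)(06)(13)(14)(34)(46)\tr[34][61]\\
\ct{G_2}&=-\int(02)(04)(08)(24)(28)(45)(58)\tr[45][52]\\
\ct{G_3}&=\int(02)(05)(08)(25)(28)(58)\\
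\ct{G_4}&=\int(03)(05)(08)(13)(18)(35)\tr[31][15][58][81].
\end{align*}
The first is a wheel with hub 1 and rim $3,4,6,0$, equal to $-v_3$. The second
is a wheel with hub 2 and rim $4,5,8,0$, equal to $-v_2$. The third is $w_3$.
The fourth is~(\ref{D2}), with the trace reversed and the points $1,3,5,7$
renamed $0,5,3,1$. Hence
\begin{equation}
\begin{split}
\ct{G_1-G_2+G_3-G_4}&=2\zeta_3-10\zeta_5+6\zeta_3-(10\zeta_5-6\zeta_3)\\
&=14\zeta_3-20\zeta_5\approx-3.91.
\end{split}\label{5fail}
\end{equation}

To raise the loop order, we note that~(\ref{cut}) survives the addition of a
scalar line between two fermion lines that have no common vertex. This mirrors
a standard construction for cubic graphs~\cite{WOR}. Indeed, a cut of the new
graph restricts to a cut of the old graph of no greater weight. If that weight
is at most 4, one side contains at most one old vertex, and at most the two new
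ones. That side contains no cycle, so it has weight at least 5 if it has two or
more vertices.

We may therefore replace $XX$ in case $C$ or $D$ by
$n_1\cdots n_kXXn_k\cdots n_1$. This gives chord diagrams with $4+k$ loops that
satisfy the provisos. By~(\ref{nest}), their counterterms are those
of~(\ref{table}).

Similarly, for $k\ge1$, we replace $QQ$ in~(\ref{five}) by
$n_1\cdots n_kQQn_k\cdots n_1$ and choose the second $n_1$ as $\infty$. A
hamiltonian circuit follows the fermion line as far as the first $n_1$, zigzags
across the rungs $n_2,\ldots,n_k$, passes through the two letters $Q$, and
returns through the vertices $Q$ and $O$. This gives corrections to the Yukawa
coupling with $5+k$ loops. By inversion about $Q$ and~(\ref{nest}), they
obey~(\ref{5fail}).

Combining these results with Section~2, we conclude that {\em a counterexample
to~(\ref{4tr}) with $L$ loops exists for the $\phi^4$ coupling if and only if
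$L\ge4$, and for the Yukawa coupling if and only if $L\ge5$}.

\subsection*{6. Six dimensions}

One might hope that fermions are to blame. We now show that~(\ref{4tr}) also
fails in six-dimensional $\phi^3$ theory, without evaluating a counterterm.
Here completions are cubic graphs, and the analogue of~(\ref{cut}) demands more
than three lines in each cut. The counterterm does not depend on which vertex
of the completion is deleted~\cite{BS}.

Take two hexagons, $l_1\cdots l_6$ and $r_1\cdots r_6$, joined by rungs
$l_jr_j$. Subdivide rungs 1, 2 and 4 by vertices $e_1$, $e_2$ and $e_4$, and
join these to $\infty$. This is the completion of a seven-loop diagram $G_1$.
Regard $l_6$ as the origin, $l_2l_3$ as the chord, and $l_1$ as the blob, which
lies on the line $e_1l_2$ of the stem. Let $G_2$, $G'$ and $G''$ have the blob
on $l_2e_2$, $r_3l_3$ and $l_3l_4$, respectively.

All four are subdivergence-free, by the argument of Section~5, since each is
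built from a cube by repeatedly joining two lines that have no common vertex.
For $G_1$, start from the cube on $l_3,\ldots,l_6,r_3,\ldots,r_6$ and add
$l_1r_1$, $l_2r_2$, $e_1e_2$, $\infty e_4$. For $G_2$, the first two additions
are $l_1r_2$ and $l_2r_1$. For $G'$ and $G''$, start from the cube with the
blob in place of $l_3$ and add $e_4r_1$, $l_3e_1$, $l_2r_2$, $e_2\infty$.

The completed stem contains the two circuits
\begin{align*}
&l_6\,r_6\,r_1\,e_1\,l_2\,e_2\,r_2\,r_3\,l_3\,l_4\,e_4\,r_4\,r_5\,l_5,\\
&l_6\,r_6\,r_1\,e_1\,l_2\,e_2\,\infty\,e_4\,l_4\,l_3\,r_3\,r_4\,r_5\,l_5.
\end{align*}
The first is hamiltonian when $\infty$ is deleted, and the second when $r_2$ is
deleted. They pass through $l_3$ in opposite directions. So~(\ref{4tr})
predicts
\begin{equation}
\ct{G_1-G_2+G'-G''}=0\qquad\mbox{and}\qquad\ct{G_1-G_2+G''-G'}=0,\label{two}
\end{equation}
which together require $\ct{G_1}=\ct{G_2}$.

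Delete $\infty$ and let $k_1,\ldots,k_6$ be the rung momenta, with zero sum.
Let $J(k_1,\ldots,k_6)$ be the one-loop hexagon integral, and let $\tilde J$ be
the same function with $k_1$ and $k_2$ exchanged. Then
$\ct{G_1}=\int d\nu\,J^2$ and $\ct{G_2}=\int d\nu\,J\tilde J$. The positive
measure $d\nu$ contains the rung propagators
$1/(k_1^4k_2^4k_3^2k_4^4k_5^2k_6^2)$, with $k_3$ held at a unit vector. It is
symmetric in $k_1$ and $k_2$, so
\begin{equation}
\ct{G_1-G_2}=\tfrac12\int d\nu\,(J-\tilde J)^2>0.
\end{equation}
To see that the inequality is strict, approach a generic point of the locus
$k_2+k_3=k_4=0$. Three propagators of $J$ coincide there, and $J$ tends to
infinity. Only two propagators of $\tilde J$ coincide, and $\tilde J$ stays
bounded. Hence at least one of the relations~(\ref{two}) is false.

\subsection*{7. Richer structure at all orders}

It remains to explain the relations that were found in~\cite{BK}. For $N\ge3$,
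consider the stem with open fermion line
\begin{equation}
O\,c\,(OX)^{N-2}\,c\,O\label{fam}
\end{equation}
whose origin $O$ is a $\phi^{N+1}$ vertex. Its four terms have $N+1$ loops. The
cases $N=3$ and $N=4$ are Figs.~2 and~4 of~\cite{BK}. Between the ends of the
chord, $G_2$ has the word $OOX(OX)^{N-3}$. Let $G_2^*$ have $OOX(XO)^{N-3}$
instead. For $N=3$ this is $G_2$ itself, and for $N=4$ it is the modified
diagram of~\cite{BK}.

The blocks $OX$ and $XO$ commute as integral operators. To see this, hold $O$
at zero and act on $r^{s-3}Y_n$ with $0<{\rm Re}\,s<1$, where both converge.
The first block multiplies by $-4/E$. The second inverts
$\frac14\slashed\partial r^2\slashed\partial
=\frac14(r^2\Box+2x\cdot\partial+2\Gamma)$, which preserves $n$ and $s$. We may
therefore compute $\ct{G_2^*}$ from the word $(OX)^{N-3}OOX$.

Now invert about $O$. The fermion line closes through a vertex at zero, and
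$G_3$ has one external leg on each of its $N+1$ arcs. Its scalar diagram is the
wheel with $N$ spokes, whose rim consists of the former letters $X$ and the two
ends of the chord. Label the last $X$ by 1, the second $c$ by 2, and the first
$c$ by 3. The other terms are obtained by moving the leg from the arc $1\to2$
to the arc ${\rm hub}\to3$ for $G_1$, to $N\to1$ for $G_2^*$, and to
$2\to{\rm hub}$ for $G_4$. From~(\ref{move}) and~(\ref{vj}) we read off
\begin{equation}
\ct{G_1}=-a_N,\quad\ct{G_2^*}=\tfrac12w_N-a_N,\quad
\ct{G_3}=w_N,\quad\ct{G_4}=\tfrac12w_N\label{all}
\end{equation}
with $a_N$ given by~(\ref{aN}). Hence, {\em at every loop order $N+1\ge4$,}
\begin{equation}
\ct{G_1-G_2^*+G_3-G_4}=0,\qquad\ct{G_3}=2\ct{G_4}.\label{true}
\end{equation}
At $N=3$ the first identity is the four-loop result of~\cite{BK}. At $N=4$ the
two identities are its modified four-term relation and its STU-type relation.

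The case $N=4$ also checks our signs and the value of $a_4$.
Equation~(\ref{all}) gives $-2\zeta_3$, $10\zeta_5-2\zeta_3$, $20\zeta_5$ and
$10\zeta_5$, while the unmodified term is $\ct{G_2}=v_4-v_3=4\zeta_3$. All five
values agree with those obtained in~\cite{BK} by integration by parts.

\subsection*{8. Conclusions}

The provisos of~\cite{4TR,BK} do not imply a four-term relation, and
subdivergence-free counterterms are not the values of a weight system. In
Yukawa-$\phi^4$ theory we have evaluated every case below five loops and
determined, for each coupling, exactly the loop orders at which the relation
fails.

The calculation of~\cite{BK} stands. Its cancellation of $\zeta_3$ comes from
the reflection symmetry of a wheel, which inversion makes visible and which
gives~(\ref{true}) at all orders. Only for $N=3$ is the interaction
in~(\ref{fam}) renormalizable, and only then is $G_2^*$ the same diagram as
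$G_2$. This accounts for the appearance, in that family, of a link between the
pure four-term relation and renormalizability.

We have not tried to locate the faulty step in the contour argument
of~\cite{4TR}. In six dimensions we have not determined which of the two
seven-loop relations fails, nor whether failure begins earlier. The tables
of~\cite{BS} should suffice to answer the last question.

\end{document}
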